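\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title{The Borel Construction and the Functoriality of Isovariant Structure Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\rel}{\text{\rm rel }}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Cappell, Weinberger and Yan showed that the isovariant structure set of a $G$-manifold, relative to a singular part of codimension $\ge 3$, is covariant for equivariant maps. We give a simpler deduction of this from Weinberger's classification theorem. That theorem sees the free part through the fundamental groupoids of its open subsets. By general position, these are the fundamental groupoids of Borel constructions, on which all equivariant maps act. This one comparison replaces the separate arguments for surgery obstructions, Whitehead torsion and lower $K$-theory.
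\end{abstract}

\section{Introduction}

A map of $G$-spaces is {\em equivariant} if it commutes with the action, and {\em isovariant} if it also leaves every isotropy group unchanged. Stratified surgery classifies $G$-manifolds within an isovariant homotopy type. A map that is merely equivariant may send free orbits to non-free ones. It then gives no map between the free parts, which is where the surgery takes place.

Let $M_s$ be the set of points of a $G$-manifold $M$ with non-trivial isotropy. The structure set ${\mc S}_G(M,\rel M_s)$ classifies the isovariant simple homotopy equivalences $M'\to M$ that are homeomorphisms on the singular parts. Cappell, Weinberger and Yan \cite{cwy} found that this set is a functor of equivariant maps after all.

\begin{thm}\label{main}
Let $M$ and $N$ be $G$-manifolds of equal dimension whose singular parts have codimension $\ge 3$. Every equivariant map $f\colon M\to N$ induces
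\[
f_*\colon {\mc S}_G(M,\rel M_s)\to {\mc S}_G(N,\rel N_s).
\]
Equivariantly homotopic maps induce the same map, $id_*=id$, and $(fg)_*=f_*g_*$.
\end{thm}

We use the usual conventions of the subject. The group $G$ is a compact Lie group. The $G$-manifolds are compact and homotopically stratified \cite{q2,w}, for example locally linear. In particular, $M$ has finitely many orbit types, each of them a locally flat submanifold, and $M$ and $M_s$ are $G$-ANRs. Structures are homeomorphisms on $\partial M$, and $n=\dim M/G\ge 5$.

As with the groups $L(X,\omega)$ in \cite{cwy}, maps respect the orientation data. This is made precise in Section 2, and Section 4 shows that it is needed even for trivial $G$. It is no restriction when $M$ and $N$ are oriented and $G$ preserves the orientations.

The starting point of \cite{cwy} is Weinberger's classification theorem \cite{w}. It is also ours, and we quote it without proof as Theorem \ref{class}. The authors of \cite{cwy} introduce equivariant substitutes for the surgery groups and the Whitehead group of the free part. They compare these with the originals by the $\pi$-$\pi$ theorem and by cell trading, and reach the lower $K$-groups and $L^{-\infty}$ by transfers and Rothenberg sequences. We keep their idea of a substitute, but make the substitution in the fundamental groupoid, before any $K$- or $L$-theory is applied. None of those arguments is then needed.

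\section{The Groupoid of the Free Part}

Write $Z_{hG}=EG\times_GZ$ for the Borel construction of a $G$-space $Z$, and $\Pi$ for the fundamental groupoid. For a $G$-manifold $M$, put
\[
X=M/G,\qquad U=(M-M_s)/G,
\]
and let $M_V\subset M$ be the preimage of an open subset $V\subset X$.

\begin{prop}\label{borel}
If $M_s$ has codimension $\ge 3$, then the maps
\[
V\cap U\longleftarrow (M_V-M_s)_{hG}\longrightarrow (M_V)_{hG},
\]
which are natural in $V$, induce equivalences of fundamental groupoids.
\end{prop}

\begin{proof}
The action on $M_V-M_s$ is free, so the left map is a bundle with contractible fibre $EG$. The right map is a map of bundles over $BG$. By the five lemma, it suffices that the inclusion $M_V-M_s\subset M_V$ of the fibres is an equivalence on $\Pi$.

Delete the singular orbit types one at a time, larger isotropy groups first. At each step we delete a closed locally flat submanifold of codimension $\ge 3$. Paths and their homotopies can be pushed off it by general position, so $\Pi$ does not change.
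\end{proof}

A {\em twist} on a $G$-space $Z$ is a double cover $\omega$ of $Z_{hG}$. A map $(Z,\omega)\to(Z',\omega')$ is an equivariant map $f$ with an isomorphism $f^*\omega'\cong\omega$. Homotopies carry such isomorphisms along. By the case $V=X$ of the proposition, the orientation cover of the manifold $U$ extends uniquely to a twist on $M$. The maps in Theorem \ref{main} are understood with these twists, and the equivalences in Proposition \ref{borel} respect the double covers.

If $M$ is oriented and $G$ preserves the orientation, then the twist is pulled back from the orientation cover of the adjoint bundle over $BG$. Any equivariant map between two such manifolds therefore preserves the twists in a preferred way.

The Borel construction is a familiar tool here. Its fundamental group describes the free summand of the equivariant Whitehead group (see \cite{l}), and the projection $M_{hG}\to M/G$ is a basic example for the homology with stratified coefficients of Quinn \cite{q1}. It also answers the two objections raised in \cite{cwy} to Cappell and Weinberger's earlier description of the normal invariants as $H(M/G;L(G_x))$. The groupoid $\Pi((M_V)_{hG})$ involves no choice among conjugate isotropy groups, and an equivariant map acts on all these groupoids compatibly.

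\section{The Assembly Map and the Functoriality}

We first recall the classification theorem. A groupoid with a double cover has a periodic quadratic $L$-spectrum $L=L^{-\infty}$ and a non-connective Whitehead spectrum $\Wh$ with involution. We index $\Wh$ so that $\pi_1$ is the Whitehead group. The Rothenberg map
\[
r\colon L\to(\tau_{\le 1}\Wh)^{t{\bb Z}_2}
\]
to the Tate spectrum of the Postnikov truncation has fibre $L^s$ (see \cite{ww1}). These constructions are functorial, and take equivalences of groupoids to equivalences.

A {\em precosheaf} $F$ on $X$ is a covariant functor from open subsets to spectra. Its homology $H(V;F)$ is the homotopy limit, over the open covers of $V$, of the homotopy colimits of $F$ over their nerves. Homology is exact in $F$, and there is a natural assembly map $H(V;F)\to F(V)$, whose cofibre we denote by $\ol{F}(V)$. We use two standard properties.
\begin{enumerate}
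\item[(a)] The assembly map is an equivalence if $F$ is a {\em cosheaf}, that is, if it takes open covers to homotopy colimits.
\item[(b)] The homology is contractible if $F$ is {\em locally trivial}, that is, if every neighborhood $V$ of every point contains a neighborhood $V'$ of that point with $F(V')\to F(V)$ null-homotopic.
\end{enumerate}
The first is immediate. In the second, a fine enough refinement of a cover induces zero on the spectral sequence of the nerve. The nerves may be taken of dimension $\le n$, so $n+1$ such refinements induce zero on homotopy groups.

Evaluating $L$ and $\Wh$ on $\Pi(V\cap U)$, with its orientation cover, gives two precosheaves on $X$. From them we form
\begin{equation}\label{recipe}
T=(\tau_{\le 1}\ol{\Wh})^{t{\bb Z}_2},
\qquad
{\bb S}=\text{fibre}\,(\delta\colon \ol{L}\to\ol{T}),
\end{equation}
where $\delta$ is induced by the map $L\to T$ obtained from $r$ and $\Wh\to\ol{\Wh}$.

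\begin{thm}[Weinberger {\cite[\S 6.2 and Chapter 10]{w}}]\label{class}
The set ${\mc S}_G(M,\rel M_s)$ is the subgroup of $\pi_{n+1}{\bb S}(X)$ on which the local index
\[
\pi_{n+1}{\bb S}(X)\to\pi_{n+1}\ol{L}(X)\to H_n(X;L)\to H_n(X,X-x;L)\cong L_0({\bb Z})
\]
vanishes at every interior point $x$ of $U$.
\end{thm}

The theorem is usually stated as two fibrations; see also \cite{hw}. The first identifies the stable structures with the fibre $\Sigma^{-1}\ol{L}(X)$ of assembly. The second destabilizes, by the map $\delta$ to the Tate spectrum of the truncated topological Whitehead spectrum $\ol{\Wh}$. (Here $T$ is locally trivial, so $\ol{T}\simeq T$.) The local index accounts for the familiar copy of ${\bb Z}$ that separates manifolds from homology manifolds. We have written out $\delta$ and the index, which are implicit in \cite{cwy}, because we need to check their naturality. Note that the theorem concerns a single manifold and has no codimension hypothesis.

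Now let $F$ be a {\em homotopy functor} from twisted $G$-spaces to spectra, meaning that it takes weak $G$-equivalences to equivalences. Following Davis and L\"uck \cite{dl}, let
\[
F^{\%}(Z)=\mathop{\rm hocolim}_{G/H\to Z}F(G/H)\longrightarrow F(Z)
\]
be the homotopy left Kan extension from the topological orbit category, each orbit being twisted by its map to $Z$. Then $F^\%$ is a homotopy functor that agrees with $F$ on orbits and preserves homotopy colimits \cite{e}. An invariant open cover of $Z$ presents every fixed set $Z^H$ as a homotopy colimit \cite{s}. Hence $V\mapsto F^\%(M_V)$ is a cosheaf on $X$.

The next proposition is a form of the uniqueness of assembly \cite{dl,ww2}. For $L$-theory it is pointed out in \cite[\S 3]{cwy}.

\begin{prop}\label{assembly}
The map $F^\%(M_V)\to F(M_V)$ is equivalent to the assembly map of the precosheaf $V\mapsto F(M_V)$, naturally in $V$ and $F$.
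\end{prop}

\begin{proof}
Consider the square
\[
\begin{CD}
H(V;F^\%) @>>> H(V;F) \\
@VVV @VVV \\
F^\%(M_V) @>>> F(M_V).
\end{CD}
\]
The left map is an equivalence by (a). Since $M$ is a $G$-ANR, every invariant neighborhood of an orbit contains a smaller one that deforms equivariantly, within the first, into the orbit. The cofibre of $F^\%\to F$ is a homotopy functor that vanishes on orbits, so it is locally trivial on $X$. The top map is therefore an equivalence by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any twisted $G$-space $(Z,\omega)$, put
\[
L(Z)=L(\Pi(Z_{hG}),\omega),\qquad \Wh(Z)=\Wh(\Pi(Z_{hG}),\omega).
\]
These are homotopy functors. Reading $\ol{F}$ as the cofibre of $F^\%\to F$, the formulas \eqref{recipe} define homotopy functors $T$ and ${\bb S}$ on twisted $G$-spaces.

By Proposition \ref{borel}, the precosheaves $L$ and $\Wh$ of Theorem \ref{class} are equivalent to $V\mapsto L(M_V)$ and $V\mapsto\Wh(M_V)$, compatibly with the involution and with $r$. Proposition \ref{assembly}, applied to $\Wh$, identifies the two meanings of $T$. Applied to $L\to T$, it identifies the two meanings of $\delta$. Thus
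\[
{\bb S}(X)\simeq{\bb S}(M),
\]
and likewise for $N$. Since ${\bb S}$ is a homotopy functor, we get homomorphisms
\[
f_*\colon\pi_{n+1}{\bb S}(M)\to\pi_{n+1}{\bb S}(N)
\]
that are homotopy invariant and respect identities and compositions.

It remains to see that $f_*$ preserves the vanishing of the local indices. The spaces $M$ and $M_s$ have the same fixed sets for all non-trivial subgroups, so up to weak $G$-equivalence $M$ is obtained from $M_s$ by attaching free cells. The Atiyah--Hirzebruch spectral sequence for $L^\%_*(M,M_s)$ therefore has
\[
E^2_{p,q}=H_p(M_{hG},(M_s)_{hG};L_q({\bb Z})^\omega)
\cong H^{\rm lf}_p(U;L_q({\bb Z})^\omega).
\]
This vanishes for $p>n$. So there is an edge map, and we may form the composite
\[
\iota\colon\pi_{n+1}{\bb S}(M)\to L^\%_n(M)\to L^\%_n(M,M_s)
\to E^2_{n,0}\cong H_n^{\rm lf}(U;{\bb Z}^\omega).
\]
A class in the last group is determined by its restrictions to the interior points $x$ of $U$. By naturality of the edge map for $(M,M_s)\to(M,M_{X-x})$, the restrictions of $\iota(\alpha)$ are the local indices of $\alpha$. Hence ${\mc S}_G(M,\rel M_s)=\ker\iota$.

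Finally, $G_z\subset G_{f(z)}$ for all $z\in M$, so $f$ is a map of pairs $(M,M_s)\to(N,N_s)$. It induces a map of the spectral sequences, which for $M$ and $N$ both vanish beyond the same column $p=n$. Thus $f_*$ commutes with $\iota$, and restricts to the structure sets.
\end{proof}

The same proof applies to the non-simple structure set, with $\tau_{\le 0}$ in place of $\tau_{\le 1}$, and to the stable structure set, with $T$ omitted.

\section{Comments}

The relation to the original proof is as follows. An equivariant map from a free $G$-manifold $P$ to $Z$ gives, up to homotopy, a map $P/G\to Z_{hG}$, and the bundle $P\to P/G$ and the equivariant map can be recovered from it. So the group $L_{G,\rm free}(Z)$ of \cite{cwy} is the geometric $L$-group of $Z_{hG}$ in the sense of \cite[Chapter 9]{wall}, and their comparisons for $L$ and for $\Wh$ both reflect Proposition \ref{borel}. Comparing the groupoids treats all decorations at once, together with the map $r$ between the two theories, whose naturality is needed in order to destabilize.

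We claim no novelty for the description of the stable structure set by the Davis--L\"uck assembly map. It appears in \cite[\S 3]{cwy}, and its bearing on equivariant rigidity and the Farrell--Jones Conjecture is discussed by Connolly, Davis and Khan \cite{cdk}.

The convention on orientations cannot be dropped. Let $G$ be trivial, and consider
\[
{\bb R}P^3\times S^4\stackrel{g}{\longrightarrow}{\bb R}P^4\times S^3\stackrel{f}{\longrightarrow}{\bb R}P^7,
\]
where each map projects to the first factor and then includes it in the standard way. The composite is a map of orientable manifolds and an isomorphism on $\pi_1$. The classical map $(fg)_*$ commutes with the action of $L_8({\bb Z}[{\bb Z}_2])$, whose orbits in ${\mc S}({\bb R}P^7)$ are infinite \cite[Chapter 14D]{wall}. So $(fg)_*$ has infinite image.

On the other hand, the middle manifold has no rational cohomology in degree $4$, and the non-orientable $L$-groups of ${\bb Z}_2$ are finite. Its structure set is therefore finite, and $(fg)_*$ cannot factor through it. Thus even the classical functor does not extend to maps that fail to preserve the orientation character.

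\end{document}
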